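\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\calM}{\mathcal{M}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calH}{\mathcal{H}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\WP}{\Omega^{\mathrm{WP}}}
\newcommand{\clip}{\operatorname{Clip}}
\newcommand{\trim}{\operatorname{Trim}}
\newcommand{\cro}[1]{\langle #1\rangle}

\theoremstyle{definition}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{notation}[proposition]{Notation}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}

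\title[A genus-reducing recursion for flippered surfaces]{Flippered hyperbolic surfaces and a genus-reducing recursion for their renormalized volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Huang and Telpukhovskiy found three recursion formulae for the renormalized volumes of moduli spaces of flippered hyperbolic surfaces, none of which changes the genus. We prove a fourth, the arch recursion, which lowers the genus and has positive algebraic kernels. With it, the volumes of the flippered triangle and the flippered $1$-crown determine all the others, Mirzakhani's polynomials included. The proof rests on an exact duality: flippered volumes are Hankel transforms of the exponential volumes of Goncharov and Sun. The duality allows an independent positive coupling on every arch. In that generality we prove finiteness, express the volumes of polygons and crowns through Jacobi functions, and identify each Taylor coefficient with a multiple of the volume of a moduli space of crowned surfaces.
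\end{abstract}
\maketitle

\section{Introduction}

Uniformizing an open string worldsheet turns its boundary punctures into half-cusps, or tines, and produces a crowned hyperbolic surface. Moduli spaces of such surfaces generally have infinite Weil--Petersson volume, and two renormalizations have been proposed. Chekhov \cite{Che24} weights the volume form by $e^{-\kappa S}$ for a geometric action $S$; the resulting volumes were computed for $\kappa=1$ in \cite{HT25}. Goncharov and Sun \cite{GS24} instead place a horocycle at each tine and use the total horocycle length as a potential, which leads to their \emph{exponential volumes}.

In \cite{HT26}, Huang and Telpukhovskiy opened the tines into half-funnels, called flippers, and extended Chekhov's volumes with $\kappa=1$ to \emph{flippered surfaces}. Their main results are the neck, disk and crown recursions, and the integral formulae for polygons and crowns which follow from them. All three recursions preserve the genus. They terminate at Mirzakhani's polynomials \cite{Mir07}, which must be supplied from outside the theory. Further recursions are announced in \cite{HT26} for a sequel, which to our knowledge has not appeared. The same paper points out a resemblance between flippered and exponential volumes, and leaves its explanation open.

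Our goal is to give a recursion which lowers the genus, and to explain the resemblance. We show that the two kinds of volume are Hankel transforms of one another, and derive the recursion from this.

The closest earlier work is that of Goncharov and Sun. In \cite{GS24} they obtain a genus-reducing recursion for exponential volumes from a McShane identity for crowned surfaces (see also \cite{Hua14}). We use the same identity, and the terms of our recursion are indexed like theirs. In \cite{GS26} they show that Chekhov's volumes of \emph{crowned} surfaces, with arbitrary weights on the arches, are Mellin transforms of exponential volumes. They also give recursions for Mellin--Laplace transforms, and for weighted surfaces on which at least one horocycle is retained. Those papers concern surfaces without flippers. The Mellin formula for Chekhov's volumes is the special case of our duality in which every flipper is closed up to a tine.

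\subsection{Volumes of flippered surfaces with general couplings}

We keep the notation of \cite{HT26}:
\begin{itemize}
\item $\Sigma$ is an oriented surface of genus $g$ with $m$ interior punctures (\emph{cuffs}) and $l$ boundary components (\emph{crowns}), which carry $n$ boundary punctures in total and at least one each. We write $\DD_n$ for the disk, $\AA_n$ for the disk with one cuff, and $\AA_{a,a'}$ for the annulus.
\item A flippered surface is a complete hyperbolic metric on $\Sigma$ whose boundary consists of bi-infinite geodesics, the \emph{arches} $\alpha_1,\dots,\alpha_n$. The index $i+1$ always means the cyclic successor of $i$ on its crown.
\item The \emph{strap} from $\alpha_i$ to $\alpha_{i+1}$ is their common perpendicular at the puncture between them. Its length is $c_i$, with $c_i=0$ at a tine.
\item $\calT_\Sigma(\vec b;\vec c)$ and $\calM_\Sigma(\vec b;\vec c)$ are the Teichm\"uller and moduli spaces with cuff lengths $\vec b$ and strap lengths $\vec c$. For $\AA_n$ we always fix the cuff length, and call it $d$.
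\item $\WP_\Sigma(\vec b;\vec c)$ is the Weil--Petersson volume form and $\mathbb I_i\subset\alpha_i$ is the essential interval; both are recalled in Section~\ref{sec:background}.
\end{itemize}

\begin{definition}[volumes with couplings]
For $\vec\kappa\in(0,\infty)^n$, set
\[
S_{\vec\kappa}=\sum_{i=1}^n\kappa_i\Bigl(\tfrac12\ell(\mathbb I_i)+\log\cosh\tfrac{c_i}{2}\Bigr),
\qquad
V^{\vec\kappa}_\Sigma(\vec b;\vec c)=\int_{\calM_\Sigma(\vec b;\vec c)}e^{-S_{\vec\kappa}}\,\WP_\Sigma(\vec b;\vec c).
\]
\end{definition}

The generalised Mirzakhani volumes of \cite{HT26} are the case $\kappa_1=\dots=\kappa_n=1$. Throughout, we abbreviate
\[
s_i=\sinh^2(c_i/2),\qquad w_i=\kappa_i/2,\qquad \nu_i=w_i+w_{i+1}.
\]

\subsection{Main results}

\begin{notation}[boundary lists]
Suppose that all couplings equal $\kappa$. We write $V_g[B]$ for the volume in genus $g$ with boundary list $B$. A cuff is listed by its length, and a crown by its strap parameters $\cro{s_1,\dots,s_a}$, whose order is immaterial (Remark~\ref{rem:consequences}). For instance, $V_0[\cro{s},x]$ is the volume of $\AA_1$ with cuff length $x$. We put $V_g[B]=0$ when there is no such surface, that is, for $g<0$ and for $V_0[x]$, $V_0[x,y]$, $V_0[\cro{s}]$ and $V_0[\cro{s,s'}]$.
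\end{notation}

Let $\dd\mu(s)=s^{\kappa-1}\dd s$, and define two kernels from the volumes of $\DD_3$ and $\AA_1$:
\begin{equation}\label{eq:kernels}
\begin{split}
H(s',s'';s)&=(\kappa+s'\partial_{s'}+s''\partial_{s''})\,V_0[\cro{s,s',s''}],\\
G(s|x)&=(\kappa+2s\partial_s)\,V_0[\cro{s},x].
\end{split}
\end{equation}
For $\kappa=1$, the measure $\dd\mu=\frac12\dd\cosh c$ is that of the disk recursion, and
\[
H=\frac{(1+s)(1+s+s'+s'')}{\bigl((1+s+s'+s'')^2+4ss's''\bigr)^{3/2}},
\qquad
G=\frac{\cosh^2(x/2)}{2\bigl(s+\cosh^2(x/2)\bigr)^{3/2}}.
\]
The disk recursion reduces any crown to one with a single arch, so we state our main theorem for such a crown.

\begin{theorem}[arch recursion, Theorem~\ref{thm:arch}]\label{thm:intro-arch}
Let $\kappa\geqslant1$, and let $\Sigma\neq\AA_1$ have genus $g$ and boundary list $(\cro{s},B)$. Then
\begin{equation}\label{eq:arch}
(\kappa+2s\partial_s)V_g[\cro{s},B]=R_1+R_2+R_3+R_4+\int\frac{2x}{1+e^x}\,G(s|x)\,V_g[x,B]\,\dd x,
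\end{equation}
where every integration variable ranges over $(0,\infty)$ and
\begin{align*}
R_1&=\iint H(s',s'';s)\Bigl(V_{g-1}[\cro{s'},\cro{s''},B]\\
&\hspace{9em}+\sum V_{g_1}[\cro{s'},B_1]\,V_{g_2}[\cro{s''},B_2]\Bigr)\dd\mu(s')\,\dd\mu(s''),\\
R_2&=\sum_{\text{crowns }C\in B}\ \sum_{s_j\in C}\iint H(s',s'';s_j)\\
&\hspace{9em}\cdot V_g[\cro{s,s',C\setminus s_j,s''},B\setminus C]\,\dd\mu(s')\,\dd\mu(s''),\\
R_3&=\sum_{\text{cuffs }b_j\in B}\int G(s'|b_j)\,V_g[\cro{s,s'},B\setminus b_j]\,\dd\mu(s'),\\
R_4&=\iint\frac{2x}{1+e^x}\,G(s'|x)\Bigl(V_{g-1}[\cro{s,s'},x,B]\\
&\hspace{9em}+\sum V_{g_1}[\cro{s,s'},B_1]\,V_{g_2}[x,B_2]\Bigr)\dd\mu(s')\,\dd x.
\end{align*}
The unlabelled sums are over ordered splittings $g=g_1+g_2$, $B=B_1\sqcup B_2$.
\end{theorem}

The terms $R_1,R_2$ remove a right-angled hexagon from the surface, and the others remove a pair of half-pants. No horocycles appear, and the coupling is the same on both sides. For $\kappa=1$ this is therefore an identity among the volumes of \cite{HT26} themselves, and it completes the recursions of that paper to a closed system.

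\begin{corollary}[Corollary~\ref{cor:closed}]
For $\kappa=1$, the neck, disk, crown and arch recursions determine the volume of every surface with a cuff or a crown from $V_{\DD_3}$ and $V_{\AA_1}$.
\end{corollary}

The exponential volume $E_\Sigma(\vec b;\vec K)$ depends on one positive variable $K_i$ per arch (Definition~\ref{def:E}). For $\nu>0$, let
\[
j_\nu(z)=\sum_{k\geqslant0}\frac{(-z)^k}{k!\,\Gamma(\nu+k)}=z^{(1-\nu)/2}J_{\nu-1}(2\sqrt z).
\]

\begin{theorem}[Hankel duality, Theorem~\ref{thm:duality}]
For every $\Sigma$ and all $\vec\kappa\in(0,\infty)^n$, the volume is finite and
\begin{equation}\label{eq:duality}
V^{\vec\kappa}_\Sigma(\vec b;\vec c)=\int_{(0,\infty)^n}E_\Sigma(\vec b;\vec K)\prod_{i=1}^nK_i^{w_i}\,j_{\nu_i}(s_iK_i)\,\frac{\dd K_i}{K_i}.
\end{equation}
\end{theorem}

\begin{theorem}[polygons and crowns, Theorem~\ref{thm:jacobi}]
Define the Jacobi functions
\begin{equation}\label{eq:phi}
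\varphi_i(\omega)=\frac{|\Gamma(w_i+\ii\omega)|^2}{\Gamma(\nu_i)}\;{}_2F_1(w_i+\ii\omega,w_i-\ii\omega;\nu_i;-s_i).
\end{equation}
For all $\vec\kappa\in(0,\infty)^n$,
\begin{align}
V^{\vec\kappa}_{\DD_n}(\vec c)&=\frac1{\pi^2}\int_0^\infty\omega\sinh(2\pi\omega)\prod_{i=1}^n\varphi_i(\omega)\,\dd\omega &&(n\geqslant3),\label{eq:VD}\\
V^{\vec\kappa}_{\AA_n}(\vec c\,|d)&=\frac1\pi\int_0^\infty\cos(\omega d)\prod_{i=1}^n\varphi_i(\omega)\,\dd\omega &&(n\geqslant1).\label{eq:VA}
\end{align}
\end{theorem}

When all couplings equal $1$, we have $\varphi_i(\omega)=\pi P_{-1/2+\ii\omega}(\cosh c_i)/\cosh\pi\omega$, and these are the formulae of \cite[Theorem~1.6]{HT26}. That case of \eqref{eq:VD} is an input to our proof.

Finally, \cite[Theorem~1.8]{HT26} gives a ring containing the Taylor coefficients of the volumes. We determine the coefficients themselves.

\begin{theorem}[Taylor coefficients, Theorem~\ref{thm:taylor}]
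If every $s_i<\frac14$, then
\begin{equation}\label{eq:taylor}
V^{\vec\kappa}_\Sigma(\vec b;\vec c)=\sum_{\vec k\in\mathbb Z_{\geqslant0}^n}V^{\vec\kappa+2\vec k}_\Sigma(\vec b;\vec0)\prod_{i=1}^n\binom{\nu_i+k_i+k_{i+1}-1}{k_{i+1}}(-s_i)^{k_i}.
\end{equation}
In particular, the coefficient of $\prod s_i^{k_i}$ is non-zero and has sign $(-1)^{\sum k_i}$.
\end{theorem}

\subsection*{Organisation of the paper}
Section~\ref{sec:trim} introduces trimming, which converts flippered surfaces into crowned ones, and computes its effect on the action and the volume form. Section~\ref{sec:exp} collects what we need about exponential volumes. Section~\ref{sec:hankel} proves the duality and its first consequences. Section~\ref{sec:arch} proves the arch recursion, and Section~\ref{sec:examples} evaluates it in three cases.

\section{Chekhov's action and the volume form under trimming}\label{sec:trim}

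In this section, we
\begin{itemize}
\item identify $\calM_\Sigma(\vec b;\vec c)$ with $\calM_\Sigma(\vec b;\vec 0)$ and compare their measures (Theorem~\ref{thm:trim}), and
\item write the resulting density as an integral of Bessel functions (Lemma~\ref{lem:bessel}).
\end{itemize}

\subsection{Background}\label{sec:background}
We regard volume forms as positive measures, and use the following from \cite{HT26}.
\begin{enumerate}
\item[(a)] Let $\tilde\alpha_{i-1},\tilde\alpha_i,\tilde\alpha_{i+1}$ be consecutive lifts of arches. Then $\mathbb I_i$ lifts to the segment of $\tilde\alpha_i$ between the orthogonal projections of the far endpoints of $\tilde\alpha_{i\pm1}$. On a crowned surface, this is the segment between the horocyclic arcs of length $1$ at the two ends of $\alpha_i$ \cite[\S3.1]{HT26}.
\item[(b)] Put $\mathcal A=\{i:c_i>0\}$. Deleting the maximal half-plane from each flipper of $X$ gives a crowned surface $\clip(X)$ with $|\mathcal A|$ extra arches. For fixed $\mathcal A$, this is a diffeomorphism of Teichm\"uller spaces. The form $\WP_\Sigma(\vec b;\vec c)$ is the product of the differentials of the shears of any ideal triangulation of $\clip(X)$, divided by $\bigwedge_j\dd b_j\wedge\bigwedge_{i\in\mathcal A}\dd\log s_i$ \cite[\S4.1]{HT26}.
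\item[(c)] Let $\gamma$ be an essential simple closed curve which is not a cuff. Then $\WP_\Sigma=\WP_{\Sigma\setminus\gamma}\wedge\dd\ell_\gamma\wedge\dd\tau_\gamma$, where both new cuffs have length $\ell_\gamma$ and $\tau_\gamma$ is the twist \cite[Theorem~4.12]{HT26}.
\end{enumerate}

\begin{remark}[normalisation]\label{rem:normalisation}
We use (b) for surfaces without crowns too, and take volumes in the orbifold sense. On a pair of pants, the linear map from shears to cuff lengths has determinant $\pm2$, so $V_0[b_1,b_2,b_3]=\frac12$. In general, a crownless surface has $2^{\chi(\Sigma)}$ times its usual Weil--Petersson volume; for example, $V_1[x]=(x^2+4\pi^2)/96$. Where Mirzakhani's polynomials are substituted in \cite{HT25,HT26}, a pair of pants is given volume $1$. To pass to that convention, multiply our volumes by $2^{-\chi(\Sigma)}$ whenever $\chi(\Sigma)<0$.
\end{remark}

\subsection{Trimming}

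\begin{definition}[trimming]
For $i\in\mathcal A$, the arch $\alpha_i$ and the extra arch which follows it are two sides of an ideal triangle in $\clip(X)$. Removing all of these triangles leaves a crowned surface $Y=\trim(X)$ of topological type $\Sigma$. Its $i$-th arch is the third side of the removed triangle if $i\in\mathcal A$, and is $\alpha_i$ otherwise. For a crowned surface $Y$ we write
\[
u_i=u_i(Y)=e^{-\ell(\mathbb I_i(Y))}\in(0,1].
\]
\end{definition}

Trimming commutes with the mapping class group and preserves the length of every closed geodesic. To undo it, one has to solve a cyclic system of equations.

\begin{lemma}\label{lem:system}
For $\vec z\in[0,\infty)^n$, the system
\begin{equation}\label{eq:system}
z_i=t_i(1+t_{i+1}),\qquad i=1,\dots,n,
\end{equation}
has a unique solution $\vec t\in[0,\infty)^n$. It is continuous in $\vec z$, and real-analytic in the non-zero coordinates. In those coordinates,
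\begin{equation}\label{eq:delta}
\det\Bigl(\frac{\partial\log z_i}{\partial\log t_j}\Bigr)=\delta(\vec t\,):=\prod_{\text{crowns }C}\Bigl(1-\prod_{i\in C}\frac{-t_i}{1+t_i}\Bigr)>0.
\end{equation}
\end{lemma}

\begin{proof}
We may work with one crown. Eliminating the other unknowns makes $t_1$ a fixed point of a composition of the maps $t\mapsto z_i/(1+t)$. This composition takes values in $[0,z_1]$, so a fixed point exists. If some $z_i$ vanishes, the composition is constant. Otherwise each factor has derivative of modulus less than $1$ in the coordinate $\log t$. In both cases the fixed point is unique.

Since $t_i\leqslant z_i$, the continuous bijection $\vec t\mapsto\vec z$ is proper, and so its inverse is continuous. The Jacobian matrix is the identity plus entries $t_{i+1}/(1+t_{i+1})$ in the positions $(i,i+1)$. This gives \eqref{eq:delta}, and analyticity follows from the inverse function theorem.
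\end{proof}

With $\vec t$ as in Lemma~\ref{lem:system}, define
\begin{equation}\label{eq:rho}
\rho_{\vec\kappa}(\vec z)=\frac1{\delta(\vec t\,)}\prod_{i=1}^n(1+t_{i+1})^{-\nu_i}.
\end{equation}

\begin{theorem}[trimming formula]\label{thm:trim}
The map $\trim:\calT_\Sigma(\vec b;\vec c)\to\calT_\Sigma(\vec b;\vec0)$ is a diffeomorphism. It carries $e^{-S_{\vec\kappa}}\WP_\Sigma(\vec b;\vec c)$ to
\[
\rho_{\vec\kappa}(s_1u_1,\dots,s_nu_n)\,\prod_{i=1}^nu_i^{w_i}\;\WP_\Sigma(\vec b;\vec0).
\]
\end{theorem}

\begin{proof}
Take a chain of consecutive lifts of the arches of $X$, with $\tilde\alpha_i$ running from $x_i$ to $y_i$. The $i$-th arch of $Y$ lifts to the geodesic from $x_i$ to $x_{i+1}$. For a given $i$, normalise
\[
(x_{i-1},x_i,x_{i+1})=(-1,0,\infty),
\]
and define $t_i=1/y_i\geqslant0$. Thus $t_i=0$ exactly when $c_i=0$. By (a), applied to $Y$, we have $x_{i+2}=-1/u_i$. The map $\zeta\mapsto-1/(1+u_i\zeta)$ passes to the normalisation for the index $i+1$, so it sends $y_{i+1}$ to $1/t_{i+1}$. Hence
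\[
y_{i+1}=-(1+t_{i+1})/u_i.
\]
The distance $c_i$ between the geodesics $(0,y_i)$ and $(\infty,y_{i+1})$ satisfies $\sinh^2(c_i/2)=|y_{i+1}|/y_i$. In other words,
\begin{equation}\label{eq:su}
s_iu_i=t_i(1+t_{i+1}).
\end{equation}

The map $\zeta\mapsto\zeta/(1-t_i\zeta)$ takes $\tilde\alpha_i$ to the imaginary axis. It takes $x_{i-1}$ to $-1/(1+t_i)$, and $y_{i+1}$ to $y_{i+1}/(1+s_i)$. By (a), now applied to $X$,
\[
e^{-\ell(\mathbb I_i(X))}=\frac{u_i(1+s_i)}{(1+t_i)(1+t_{i+1})}.
\]
Since $\cosh^2(c_i/2)=1+s_i$, we obtain
\begin{equation}\label{eq:action}
e^{-S_{\vec\kappa}(X)}=\prod_iu_i^{w_i}(1+t_{i+1})^{-\nu_i}.
\end{equation}

Next, triangulate $\clip(X)$ by adding the removed triangles to a triangulation of $Y$. The shears are those of $Y$, together with one for each $i\in\mathcal A$. The latter equals $\pm\log t_i$ plus a function of $Y$. So if the positive strap lengths are allowed to vary, $(Y,(\log t_i)_{i\in\mathcal A})$ are global coordinates on the Teichm\"uller space with cuff lengths $\vec b$, and the product of the shear differentials divided by $\bigwedge\dd b_j$ is
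\[
\WP_\Sigma(\vec b;\vec0)\wedge\bigwedge_{i\in\mathcal A}\dd\log t_i.
\]
By \eqref{eq:su} and Lemma~\ref{lem:system}, $(Y,(\log s_i)_{i\in\mathcal A})$ are also global coordinates. Hence trimming is a diffeomorphism for fixed $\vec c$, and (b) gives $\WP_\Sigma(\vec b;\vec c)=\delta(\vec t\,)^{-1}\WP_\Sigma(\vec b;\vec0)$. Multiply by \eqref{eq:action}.
\end{proof}

\begin{corollary}\label{cor:elementary}
Suppose that all couplings equal $\kappa$. Put $U=1+s+s'+s''$, $\Delta=U^2+4ss's''$, $p=\cosh(x/2)$ and $r=\sqrt{s+p^2}$. Then
\[
V_0[\cro{s,s',s''}]=\frac1{\sqrt\Delta}\Bigl(\frac{U+\sqrt\Delta}{2}\Bigr)^{1-\kappa},
\qquad
V_0[\cro{s},x]=\frac{(p+r)^{1-\kappa}}{2r}.
\]
\end{corollary}

\begin{proof}
Both crowned moduli spaces are points of mass $1$. For a single crown, let $\Lambda=\prod(1+t_i)$ and $\Lambda'=\prod(-t_i)$. Then $\rho_{\vec\kappa}=\Lambda^{1-\kappa}/(\Lambda-\Lambda')$ and $\Lambda\Lambda'=\prod(-z_i)$. For $\DD_3$ we have $u_i=1$ and $\Lambda+\Lambda'=1+z_1+z_2+z_3$. For $\AA_1$ we have $u_1=(2p)^{-2}$ and $\Lambda+\Lambda'=1$. Solving for $\Lambda>\Lambda'$ gives the formulae.
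\end{proof}

\subsection{The trimming density}
The standard asymptotics and Poisson's integral for Bessel functions \cite{Wat44} give
\begin{equation}\label{eq:jbound}
\begin{aligned}
|j_\nu(z)|&\leqslant C_\nu(1+|z|)^{1/4}e^{2|\operatorname{Im}\sqrt z|}&&(\nu>0,\ z\in\mathbb C),\\
|j_\nu(z)|&\leqslant1/\Gamma(\nu)&&(\nu\geqslant1,\ z\geqslant0).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:bessel}
For $\vec z\in[0,\infty)^n$,
\begin{equation}\label{eq:bessel}
\rho_{\vec\kappa}(\vec z)=\int_{(0,\infty)^n}e^{-\sum h_i}\prod_{i=1}^n(h_ih_{i+1})^{w_i}\,j_{\nu_i}(z_ih_ih_{i+1})\,\frac{\dd h_i}{h_i}.
\end{equation}
This function extends holomorphically to the polydisk $|z_i|<\frac14$, where
\begin{equation}\label{eq:series}
\rho_{\vec\kappa}(\vec z)=\sum_{\vec k}\prod_{i=1}^n\binom{\nu_i+k_i+k_{i+1}-1}{k_{i+1}}(-z_i)^{k_i}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:jbound} and the inequality $\sum\sqrt{h_ih_{i+1}}\leqslant\sum h_i$, the integral converges locally uniformly, and is holomorphic, where all $|\operatorname{Im}\sqrt{z_i}|<\frac12$. This domain contains both $[0,\infty)^n$ and the polydisk. In the coefficient of $\prod(-z_i)^{k_i}$, the variable $h_{i+1}$ has exponent $\nu_i+k_i+k_{i+1}$. That coefficient is therefore
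\[
\prod_i\frac{\Gamma(\nu_i+k_i+k_{i+1})}{k_i!\,\Gamma(\nu_i+k_i)},
\]
in agreement with \eqref{eq:series}.

For the left-hand side we use Good's inversion formula \cite{Goo60}: if $t_i=z_i\phi_i(\vec t\,)$ with $\phi_i(0)\neq0$, then
\[
[\vec z^{\,\vec k}]\;\frac{f(\vec t\,)}{\det\bigl(I-(z_i\,\partial\phi_i/\partial t_j)\bigr)}=[\vec t^{\;\vec k}]\;f\prod_i\phi_i^{k_i}.
\]
Take $\phi_i=(1+t_{i+1})^{-1}$ and $f=\prod(1+t_{i+1})^{-\nu_i}$. The determinant is $\delta(\vec t\,)$, and the right-hand side is $\prod_i\binom{-\nu_i-k_i}{k_{i+1}}$, again as in \eqref{eq:series}. For small positive $\vec z$ the power series solution is positive, so it is the solution of Lemma~\ref{lem:system}. Thus \eqref{eq:bessel} holds for small positive $\vec z$. It extends to $(0,\infty)^n$ by analyticity, and to $[0,\infty)^n$ by continuity.
\end{proof}

\begin{remark}
For $\nu_i=1$, the sum \eqref{eq:series} was evaluated by Carlitz. Its derivation from a cyclic system by Lagrange inversion is in Radchenko--Rodriguez Villegas \cite{RRV21}, where the earlier references can be found.
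\end{remark}

\section{Exponential volumes and their recursive structure}\label{sec:exp}

Up to normalisation, the cutting and crown formulae of this section are due to Goncharov and Sun \cite{GS24}. We include proofs because the arch recursion depends on the exact constants.

\subsection{Decorated crowned surfaces}
Decorate a crowned surface by a horocyclic arc of length $h_i$ at the tine between its arches $i-1$ and $i$. The decorated moduli space $\calM_\Sigma(\vec b;\vec0)\times(0,\infty)^n$ carries the form
\[
\widetilde\Omega_\Sigma=\WP_\Sigma(\vec b;\vec0)\wedge\bigwedge_i\dd\log h_i.
\]
For an ideal arc between tines, let $-\log K$ be the signed distance along it between the two horocycles. In an ideal triangle, the parameter $K$ of a side is the product of the horocyclic lengths in the two adjacent corners. By (a), the parameter of the $i$-th arch is
\begin{equation}\label{eq:K}
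K_i=h_ih_{i+1}u_i.
\end{equation}
The map $\vec K$ is a submersion. For polygons this holds because the $K_i^{-1/2}$ are among Penner's lambda length coordinates \cite{Pen12}. For other surfaces it follows from the coordinates on crowns in the proof of Lemma~\ref{lem:Ecrown}.

\begin{definition}[exponential volume]\label{def:E}
We let $E_\Sigma(\vec b;\vec K)$ be the integral of $e^{-\sum h_i}\,\widetilde\Omega_\Sigma/\bigwedge\dd\log K_i$ over the fibre of the decorated moduli space above $\vec K$. For a tine $q$, we let $E^q_\Sigma$ be the same integral with an extra factor $h_q$. If $\Sigma$ has no crowns, then $E_\Sigma=V_\Sigma$. For disconnected surfaces we take products.
\end{definition}

We only ever integrate these functions, so identities between them are needed only almost everywhere.

\subsection{Cutting along ideal arcs}

\begin{lemma}\label{lem:cut}
Let $\xi$ be a non-peripheral simple ideal arc between tines, and let $K',K''$ be the parameters of its two copies in $\Sigma\setminus\xi$. Cutting identifies the decorated Teichm\"uller space of $\Sigma$ with the locus $K'=K''$ in that of $\Sigma\setminus\xi$. It preserves $\sum h_i$, and
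\[
\widetilde\Omega_\Sigma=\widetilde\Omega_{\Sigma\setminus\xi}\big/\dd\log(K'/K'').
\]
\end{lemma}

\begin{proof}
The two copies can be glued with matching horocycles precisely when $K'=K''$. The gluing is then unique, and horocyclic lengths add.

Choose a triangulation containing $\xi$. Let $A_1',A_2'$ be the horocyclic lengths of the corners at the two ends of $\xi$ on one side, and $A_1'',A_2''$ those on the other side. Put $\zeta_1=\log(A_1'/A_1'')$ and $\zeta_2=\log(A_2''/A_2')$. Then $\zeta_1-\zeta_2=\log(K'/K'')$. Where this vanishes, $\zeta_1$ is the shear on $\xi$, up to sign.

Fix the shears of $\Sigma\setminus\xi$. Each corner length is then a fixed multiple of the length of the horocyclic arc containing it. If a tine is cut into consecutive pieces $h^{(1)},\dots,h^{(k)}$, the change of variables from the $\log h^{(j)}$ to $\log\sum_jh^{(j)}$ and the $\log(h^{(j)}/h^{(j+1)})$ has Jacobian $\pm1$. Therefore
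\[
\widetilde\Omega_{\Sigma\setminus\xi}=\WP_{\Sigma\setminus\xi}(\vec b;\vec0)\wedge\dd\zeta_1\wedge\dd\zeta_2\wedge\bigwedge_{i=1}^n\dd\log h_i,
\]
where $h_i$ is the total length of the pieces of the $i$-th tine of $\Sigma$. Divide by $\dd(\zeta_1-\zeta_2)$.
\end{proof}

\subsection{Crowns and necks}
Set
\[
e_K(v)=\tfrac12e^{-2\sqrt K\cosh(v/2)},\qquad\psi_\omega(K)=\int_\RR e_K(v)e^{\ii\omega v}\,\dd v.
\]
Thus $\psi_\omega(K)$ is twice the Macdonald function of order $2\ii\omega$ at $2\sqrt K$.

\begin{lemma}\label{lem:Ecrown}
We have
\begin{equation}\label{eq:EA}
E_{\AA_n}(\vec K|d)=(e_{K_1}*\dots*e_{K_n})(d)=\frac1\pi\int_0^\infty\cos(\omega d)\prod_i\psi_\omega(K_i)\,\dd\omega.
\end{equation}
If $\Sigma\neq\DD_n,\AA_n$ is cut into $\Sigma'$ and $\AA_a$ along the closed curve (neck) around a crown $C$, then
\begin{equation}\label{eq:Eneck}
E_\Sigma(\vec b;\vec K',\vec K_C)=\int_0^\infty E_{\Sigma'}(\vec b,x;\vec K')\,E_{\AA_a}(\vec K_C|x)\,x\,\dd x.
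\end{equation}
The same holds with $E^q_\Sigma$ and $E^q_{\AA_a}$ for a tine $q$ of $C$.
\end{lemma}

\begin{proof}
Triangulate $\AA_n$ by the arcs from the cuff to the tines. Let $A_i$ and $A_i'$ be the corner lengths, at the tines $i$ and $i+1$, of the triangle on the $i$-th arch. Then $h_i=A_{i-1}'+A_i$ and $K_i=A_iA_i'$. Up to a common sign, the shears are $\zeta_i=\log(A'_{i-1}/A_i)$. With $v_i=\log(A_i'/A_i)$, we get $\sum v_i=\pm d$, as well as $\sum h_i=\sum2\sqrt{K_i}\cosh(v_i/2)$ and
\[
\prod_i\dd\log h_i\,\dd\zeta_i=\prod_i\dd\log A_i\,\dd\log A_i'=2^{-n}\prod_i\dd\log K_i\,\dd v_i.
\]
As $e_K$ is even, this proves the convolution formula, and Fourier inversion gives the rest of \eqref{eq:EA}. For \eqref{eq:Eneck}, apply (c) and integrate the twist over $[0,x]$; the functions $h_i$ and $K_i$ depend only on the crown to which they belong.
\end{proof}

\begin{lemma}\label{lem:psi}
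For every $\varepsilon>0$,
\begin{equation}\label{eq:psibound}
e_K(v)\leqslant C_\varepsilon e^{-\varepsilon|v|}K^{-\varepsilon}e^{-\sqrt K},
\qquad
|\psi_\omega(K)|\leqslant C_\varepsilon e^{-4\pi|\omega|/5}K^{-\varepsilon}e^{-\sqrt K/4}.
\end{equation}
Moreover, with $\varphi_i$ as in \eqref{eq:phi},
\begin{equation}\label{eq:psiphi}
\int_0^\infty\psi_\omega(K)\,K^{w_i}j_{\nu_i}(s_iK)\,\frac{\dd K}K=\varphi_i(\omega).
\end{equation}
\end{lemma}

\begin{proof}
The first bound follows from $e^{-y}\leqslant C_\varepsilon y^{-2\varepsilon}$ with $y=\sqrt K\cosh(v/2)$. For the second, move the contour to $\operatorname{Im}v=\pm4\pi/5$, according to the sign of $\omega$. Since $\cos(2\pi/5)>\frac14$, this gives $|\psi_\omega(K)|\leqslant e^{-4\pi|\omega|/5}\int e_{K/16}(v)\,\dd v$, and the first bound applies.

Equation \eqref{eq:psiphi} is classical \cite[\S13.45]{Wat44}. To check the constant, note that
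\[
\int_0^\infty\psi_\omega(K)K^{w}\frac{\dd K}{K}=\Gamma(2w)\int_\RR\frac{e^{\ii\omega v}\,\dd v}{(2\cosh(v/2))^{2w}}=\Gamma(w+\ii\omega)\Gamma(w-\ii\omega).
\]
Taking $w=w_i+k$ shows that the two sides of \eqref{eq:psiphi} have the same Taylor series in $s_i$. Both are analytic near $[0,\infty)$, the left-hand side by \eqref{eq:jbound} and \eqref{eq:psibound}.
\end{proof}

\section{Mirzakhani volumes and the Hankel transform}\label{sec:hankel}

We first prove the duality subject to convergence, and then establish convergence for all couplings.

\subsection{Hankel duality}

\begin{lemma}\label{lem:conditional}
Equation \eqref{eq:duality} holds whenever its right-hand side converges absolutely.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:bessel} and \eqref{eq:K}, at every crowned surface $Y$ we have
\begin{equation}\label{eq:pointwise}
\rho_{\vec\kappa}(s_1u_1,\dots,s_nu_n)\prod_iu_i^{w_i}=\int_{(0,\infty)^n}e^{-\sum h_i}\prod_iK_i^{w_i}j_{\nu_i}(s_iK_i)\,\frac{\dd h_i}{h_i}.
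\end{equation}
Integrate over $\calM_\Sigma(\vec b;\vec0)$. The left-hand side gives $V^{\vec\kappa}_\Sigma(\vec b;\vec c)$ by Theorem~\ref{thm:trim}. On the right, Fubini's theorem allows us to integrate over the fibres of $\vec K$ first.
\end{proof}

\begin{proposition}\label{prop:Ebound}
For $n\geqslant3$,
\begin{equation}\label{eq:ED}
E_{\DD_n}(\vec K)=\frac1{\pi^2}\int_0^\infty\omega\sinh(2\pi\omega)\prod_i\psi_\omega(K_i)\,\dd\omega.
\end{equation}
For every $\Sigma$, $\vec b$ and $\varepsilon>0$, there is a constant $C$ such that
\begin{equation}\label{eq:Ebound}
E_\Sigma(\vec b;\vec K)\leqslant C\prod_iK_i^{-\varepsilon}e^{-\sqrt{K_i}/4}.
\end{equation}
\end{proposition}

\begin{proof}
Call the right-hand side of \eqref{eq:ED} $E^*$. Since $4\pi n/5>2\pi$, the bound \eqref{eq:psibound} shows that the integral converges and that $|E^*|$ satisfies \eqref{eq:Ebound}.

Set all couplings equal to $1$. At $\vec c=\vec0$, Tonelli's theorem and \eqref{eq:pointwise} show that $E_{\DD_n}\prod K_i^{-1/2}$ is integrable, with integral $V_{\DD_n}(\vec0)<\infty$. As $|j_1|\leqslant1$, Lemma~\ref{lem:conditional} applies, and the transform \eqref{eq:duality} of $E_{\DD_n}$ is $V_{\DD_n}(\vec c)$. By \eqref{eq:psiphi}, the transform of $E^*$ is the right-hand side of \eqref{eq:VD}. For these couplings, that also equals $V_{\DD_n}(\vec c)$, by \cite[Theorem~1.6]{HT26}. Now $j_1(sK)=J_0(2\sqrt{sK})$, so we are taking the Fourier transform of integrable functions on $(\RR^2)^n$ which are radial in each factor. This is injective, and hence $E_{\DD_n}=E^*$.

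It remains to prove \eqref{eq:Ebound} for the other surfaces. By \eqref{eq:EA} and \eqref{eq:psibound},
\[
E_{\AA_a}(\vec K|x)\leqslant Ce^{-\varepsilon x/2}\prod_iK_i^{-\varepsilon}e^{-\sqrt{K_i}}.
\]
Remove all crowns using \eqref{eq:Eneck}. For $\AA_{a,a'}$ nothing else remains. Otherwise we are left with a crownless surface, whose volume is a polynomial in its cuff lengths \cite{Mir07}. In both cases the integrals over the neck lengths converge.
\end{proof}

\begin{theorem}\label{thm:duality}
For every $\Sigma$ and $\vec\kappa\in(0,\infty)^n$, the integral in \eqref{eq:duality} converges absolutely and equals $V^{\vec\kappa}_\Sigma(\vec b;\vec c)$.
\end{theorem}

\begin{proof}
Use \eqref{eq:Ebound} with $\varepsilon<\min w_i$, together with \eqref{eq:jbound} and Lemma~\ref{lem:conditional}.
\end{proof}

\subsection{Flippered $n$-gons, $n$-crowns and Jacobi functions}

\begin{theorem}\label{thm:jacobi}
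Equations \eqref{eq:VD} and \eqref{eq:VA} hold for all $\vec\kappa\in(0,\infty)^n$.
\end{theorem}

\begin{proof}
Substitute \eqref{eq:ED} and \eqref{eq:EA} into \eqref{eq:duality}. By \eqref{eq:psibound} we may integrate in $\vec K$ first, and then \eqref{eq:psiphi} applies.
\end{proof}

\begin{remark}\label{rem:consequences}
Transforming \eqref{eq:Eneck} gives the neck recursion for all couplings. Combined with Theorem~\ref{thm:jacobi}, it shows that for equal couplings every volume is symmetric in the straps of each crown. Also, $\varphi_i(\omega)=O(e^{-4\pi\omega/5})$, so \eqref{eq:VA} is holomorphic for $|\operatorname{Im}d|<4\pi n/5$. Hence the dilaton-type equation $\partial_dV_{\AA_n}(\vec c\,|2\pi\ii)=-\pi\ii\,V_{\DD_n}(\vec c)$ of \cite{HT26}, for $n\geqslant3$, holds for all couplings.
\end{remark}

\begin{remark}
Integrals of the form \eqref{eq:ED} are known in Jackiw--Teitelboim gravity as amplitudes of geodesic polygons, and the factors $|\Gamma(w+\ii\omega)|^2$ arise there from end-of-the-world branes; see \cite{Yan19,PSSY22}.
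\end{remark}

\subsection{Taylor coefficients}

\begin{theorem}\label{thm:taylor}
If every $s_i<\frac14$, the series \eqref{eq:taylor} converges absolutely to $V^{\vec\kappa}_\Sigma(\vec b;\vec c)$.
\end{theorem}

\begin{proof}
Since $u_i\leqslant1$, the series \eqref{eq:series} at $z_i=s_iu_i$ converges absolutely and uniformly on $\calM_\Sigma(\vec b;\vec0)$. Integrate it term by term against the finite measure $\prod u_i^{w_i}\,\WP_\Sigma(\vec b;\vec0)$, and apply Theorem~\ref{thm:trim}. The integral of $\prod u_i^{w_i+k_i}$ is $V^{\vec\kappa+2\vec k}_\Sigma(\vec b;\vec0)$ by definition.
\end{proof}

\section{Arch recursion}\label{sec:arch}

From now on all couplings equal $\kappa\geqslant1$. We write
\[
(\calJ f)(s)=\int_0^\infty f(K)\,K^{\kappa/2}j_\kappa(sK)\,\frac{\dd K}K,
\]
and use the same symbol for the transform in several variables, so that $V_\Sigma=\calJ E_\Sigma$. To prove the recursion, we
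\begin{itemize}
\item show that $\calJ$ turns a factor $h_q$ into a first order operator (Lemma~\ref{lem:euler}),
\item show that it turns gluing along ideal arcs into gluing along straps (Lemma~\ref{lem:parseval}), and
\item apply it to the McShane identity at a tine.
\end{itemize}

\subsection{The kernels}

\begin{lemma}\label{lem:euler}
If $q$ is the tine between the arches $i-1$ and $i$, which may coincide, then
\[
\calJ E^q_\Sigma=(\kappa+s_{i-1}\partial_{s_{i-1}}+s_i\partial_{s_i})V_\Sigma.
\]
\end{lemma}

\begin{proof}
Write $V_\Sigma=\calJ E_\Sigma$ as an integral over the decorated moduli space, and replace $e^{-h_q}$ by $e^{-\lambda h_q}$. By \eqref{eq:K}, the substitution $h_q\mapsto h_q/\lambda$ shows that the new integral is $\lambda^{-\kappa}V_\Sigma$, evaluated at $s_{i-1}/\lambda$ and $s_i/\lambda$. If the two arches coincide, it is evaluated at $s_i/\lambda^2$. Apply $-\partial_\lambda$ at $\lambda=1$. We may differentiate under the integral because $j_\kappa$ is bounded and the integral with $\lambda=\frac12$ and $\vec c=\vec0$ is finite.
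\end{proof}

In particular, the kernels \eqref{eq:kernels} are $H=\calJ E^q_{\DD_3}$ and $G=\calJ E^q_{\AA_1}$.

\begin{lemma}\label{lem:kernels}
In the notation of Corollary~\ref{cor:elementary},
\[
H=(1+s)\Bigl(\frac U\Delta+\frac{\kappa-1}{\sqrt\Delta}\Bigr)V_0[\cro{s,s',s''}],
\qquad
G=p\Bigl(\frac p{r^2}+\frac{\kappa-1}r\Bigr)V_0[\cro{s},x].
\]
Consequently,
\begin{align*}
0<H(s',s'';s)&\leqslant\kappa(1+s)\bigl((1+s')(1+s'')\bigr)^{-(\kappa+1)/2},\\
0<G(s|x)&\leqslant\kappa p\,(1+s)^{-(\kappa+1)/2}.
\end{align*}
\end{lemma}

\begin{proof}
Write $U=y+s'+s''$ with $y=1+s$, and regard the factor $s$ in $4ss's''$ as a constant. The triangle volume is then homogeneous of degree $-\kappa$ in $(y,s',s'')$, so $H=-y\,\partial_yV_0[\cro{s,s',s''}]$. Similarly, $V_0[\cro{s},x]$ is homogeneous of degree $-\kappa$ in $(p,\sqrt s)$, so $G=-p\,\partial_pV_0[\cro{s},x]$. Differentiation gives the formulae. The bounds follow from $\Delta\geqslant U^2\geqslant(1+s')(1+s'')$ and $r\geqslant\max(p,\sqrt{1+s})$.
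\end{proof}

\subsection{A Parseval formula}
Exponential volumes need not be square-integrable against $\dd K/K$, as $E_{\AA_1}$ already shows. We therefore need a variant of Plancherel's theorem.

\begin{lemma}\label{lem:parseval}
Let $f_1,f_2$ be measurable functions on $(0,\infty)^k$. Suppose that
\begin{itemize}
\item $f_1\prod K_i^{\kappa/2-1}$ is integrable and $|\calJ f_1|\leqslant C\prod(1+s_i)^{-(\kappa+1)/2}$, and
\item $|f_2|$ satisfies a bound of the form \eqref{eq:Ebound} for every $\varepsilon>0$.
\end{itemize}
Then
\[
\int f_1f_2\prod_i\frac{\dd K_i}{K_i}=\int(\calJ f_1)(\calJ f_2)\prod_i\dd\mu(s_i).
\]
\end{lemma}

\begin{proof}
All integrals and $L^\theta$ spaces in this proof refer to $\mu^{\otimes k}$. Let $\calH$ be the operator with kernel $\prod j_\kappa(s_iK_i)$. It is the Hankel transform of order $\kappa-1$ in each variable, and hence a self-adjoint unitary operator on $L^2$ \cite[Chapter~VIII]{Tit48}. Its kernel is bounded, so by interpolation it maps $L^\theta$ boundedly to the dual space $L^{\theta'}$ for $1\leqslant\theta\leqslant2$. By Fubini's theorem and density,
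\begin{equation}\label{eq:mult}
\int F_1\cdot\calH F_2=\int\calH F_1\cdot F_2\qquad\text{for }F_1,F_2\in L^\theta.
\end{equation}

Put $\tilde f_j=f_j\prod K_i^{-\kappa/2}$. Then $\tilde f_j\in L^1$ and $\calJ f_j=\calH\tilde f_j$. Choose $\theta$ with $2\kappa/(\kappa+1)<\theta<2$. The hypotheses give $F:=\calJ f_1\in L^\theta\cap L^2$ and, for small $\varepsilon$, also $\tilde f_2\in L^\theta$.

We claim that $\calH F=\tilde f_1$. In one variable, $\calH$ sends $e^{-\lambda K}$ to $\lambda^{-\kappa}e^{-s/\lambda}$. So for $\phi=\prod e^{-\lambda_iK_i}$ with $\lambda_i>0$, two applications of \eqref{eq:mult} give
\[
\int\tilde f_1\,\phi=\int F\cdot\calH\phi=\int\calH F\cdot\phi.
\]
The claim follows from the injectivity of the Laplace transform. Now apply \eqref{eq:mult} to $F$ and $\tilde f_2$.
\end{proof}

The last paragraph of the proof also shows that $\calJ$ is injective on functions $f$ for which $f\prod K_i^{\kappa/2-1}$ is integrable.

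\subsection{Proof of the recursion}
Let $q$ be the only tine on one of the crowns of a decorated crowned surface. We consider two kinds of geodesic subsurface, each with embedded interior:
\begin{itemize}
\item ideal triangles $T$ having an arch as base and $q$ as the opposite vertex;
\item pairs of half-pants $P$, that is, annuli bounded by a simple ideal geodesic from $q$ to $q$ and by a simple closed geodesic or cusp $\gamma_P$.
\end{itemize}
Let $h_T$ be the horocyclic length of the corner of $T$ opposite the base, and let $h_P$ be the horocyclic length of the tine of $P$.

\begin{theorem}[McShane identity, {\cite[Theorem~4.5]{GS24}}; see also \cite{Hua14}]\label{thm:mcshane}
\[
h_q=\sum_Th_T+\sum_{P:\ \gamma_P\text{ a cuff}}h_P+\sum_{P:\ \gamma_P\text{ not a cuff}}\frac{2\,h_P}{1+e^{\ell(\gamma_P)}}.
\]
\end{theorem}

If $K$ is the parameter of the ideal side of $P$, then $h_P=2\sqrt K\cosh(\ell(\gamma_P)/2)$. The last summand is thus the total length $2\sqrt Ke^{-\ell(\gamma_P)/2}$ of the two gaps assigned to $P$ in \cite{GS24}.

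\begin{theorem}\label{thm:arch}
Equation \eqref{eq:arch} holds for $\kappa\geqslant1$ and $\Sigma\neq\AA_1$. Equivalently,
\begin{equation}\label{eq:reduced}
\int_0^\infty x\tanh(x/2)\,G(s|x)\,V_g[x,B]\,\dd x=R_1+R_2+R_3+R_4.
\end{equation}
\end{theorem}

\begin{proof}
Let $q$ and $\alpha$ be the tine and the arch of the distinguished crown. Multiply the identity of Theorem~\ref{thm:mcshane} by
\[
e^{-\sum h_i}\prod_iK_i^{\kappa/2}j_\kappa(s_iK_i)\;\widetilde\Omega_\Sigma
\]
and integrate over the decorated moduli space. By Lemma~\ref{lem:euler}, the left-hand side becomes $(\kappa+2s\partial_s)V_g[\cro{s},B]$. The summands of the identity are positive, $j_\kappa$ is bounded, and the integral is finite at $\vec c=\vec0$. So Fubini's theorem justifies all of the rearrangements below.

As in \cite{Mir07}, the sum over one mapping class group orbit unfolds to an integral over the quotient of the decorated Teichm\"uller space by the stabiliser of a representative. We treat the orbits in turn. Their classification is by the topological type of the complement.
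\medskip

\noindent\textsc{Triangles.} Neither of the two sides of $T$ which meet at its apex is an arch. Indeed, such a side would be $\alpha$, and then the base would end at $q$ and be $\alpha$ as well. The stabiliser of $T$ is the mapping class group of $\Sigma\setminus T$. By Lemma~\ref{lem:cut}, applied to these two sides, the orbit contributes the transform, in the arch variables of $\Sigma$, of
\[
\iint E^q_{\DD_3}(K',K'',K_j)\,E_{\Sigma\setminus T}(K',K'',\dots)\,\frac{\dd K'}{K'}\frac{\dd K''}{K''}.
\]
Here $K_j$ is the parameter of the base, and the dots stand for the remaining arches of $\Sigma$. Perform the transform under the integral sign. The two factors become functions $f_1,f_2$ of $(K',K'')$. They satisfy the hypotheses of Lemma~\ref{lem:parseval}, by Lemmas~\ref{lem:euler} and~\ref{lem:kernels} for $f_1$, and by \eqref{eq:Ebound} for $f_2$. Using Theorem~\ref{thm:duality} for $\Sigma\setminus T$, we find that the contribution is
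\[
\iint H(s',s'';s_j)\,V_{\Sigma\setminus T}(s',s'',\dots)\,\dd\mu(s')\,\dd\mu(s'').
\]

A triangle is determined by a simple arc from $q$ to its base. If the base is $\alpha$, each of the other two sides forms a crown with one arch in $\Sigma\setminus T$. There is one non-separating orbit when $g\geqslant1$. There is one separating orbit for each distribution of $g$ and $B$ between the left and the right side in which neither side is a disk. These orbits give $R_1$. If the base lies on another crown $C$, there is one orbit for each choice of base, and removing $T$ merges the two crowns. These orbits give $R_2$.
\medskip

\noindent\textsc{Half-pants around a cuff.} There is one orbit for each cuff $b_j$. Since $\Sigma\neq\AA_1$, the ideal side of $P$ is not $\alpha$, and these two geodesics form a crown with two arches in $\Sigma\setminus P$. By Lemma~\ref{lem:cut}, the orbit contributes the transform of
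\[
\int E^q_{\AA_1}(K'|b_j)\,E_{\Sigma\setminus P}(K',\dots)\,\frac{\dd K'}{K'}.
\]
Lemma~\ref{lem:parseval} with $k=1$ converts this into the corresponding summand of $R_3$.
\medskip

\noindent\textsc{Other half-pants.} Put $x=\ell(\gamma_P)$, and first cut along $\gamma_P$ using (c). The stabiliser of $P$ is an extension of the mapping class group of $\Sigma\setminus P$ by the Dehn twists about $\gamma_P$. Integrating the twist therefore produces the measure $x\,\dd x$. If $\gamma_P$ bounds a crownless one-holed torus, the half twist is accounted for by our use of orbifold volumes.

Suppose that the ideal side of $P$ is not $\alpha$. For each fixed $x$ we argue as in the previous case, and obtain
\[
\iint\frac{2x}{1+e^x}\,G(s'|x)\,V_{\Sigma\setminus P}(x,s',\dots)\,\dd\mu(s')\,\dd x.
\]
There is one orbit with $\gamma_P$ non-separating when $g\geqslant1$. There is one separating orbit for each type $(g_2,B_2)$ of the side of $\gamma_P$ away from $q$. Our vanishing conventions exclude exactly the types for which $\gamma_P$ is trivial, a cuff, or the neck of the distinguished crown. These orbits give $R_4$.

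Finally, exactly one $P$ has ideal side $\alpha$, and its closed side is that neck. No arc is cut in this case, and the contribution is the last term of \eqref{eq:arch}. This proves \eqref{eq:arch}.
\medskip

Transforming the version of \eqref{eq:Eneck} for $E^q_\Sigma$ gives
\[
(\kappa+2s\partial_s)V_g[\cro{s},B]=\int_0^\infty G(s|x)\,V_g[x,B]\,x\,\dd x.
\]
Since $1-2/(1+e^x)=\tanh(x/2)$, equations \eqref{eq:arch} and \eqref{eq:reduced} are equivalent.
\end{proof}

\subsection{The four recursions determine all volumes}

\begin{corollary}\label{cor:closed}
Let $\kappa=1$. The neck, disk, crown and arch recursions determine $V_\Sigma$, for every $\Sigma$ with a cuff or a crown, from $V_{\DD_3}$ and $V_{\AA_1}$.
\end{corollary}

\begin{proof}
The disk recursion builds $V_{\DD_n}$ from $V_{\DD_3}$, the crown recursion builds $V_{\AA_n}$ from $V_{\AA_1}$, and the neck recursion then gives $V_{\AA_{a,a'}}$. This settles the case $\chi(\Sigma)\geqslant0$. We continue by induction on $-\chi(\Sigma)$.

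The neck recursion reduces any surface with $\chi<0$ to a crownless one with the same Euler characteristic. So it suffices to determine $V_g[x,B]$ when $B$ consists of cuffs. In this case $R_2=0$. Every product of volumes in $R_1,R_3,R_4$ has total Euler characteristic $\chi+1$ and involves no disk. The right-hand side of \eqref{eq:reduced} is therefore known by induction.

The left-hand side of \eqref{eq:reduced} is the image under $\calJ$ of
\[
K\longmapsto\sqrt K\int_0^\infty x\,V_g[x,B]\,e^{-2\sqrt K\cosh(x/2)}\sinh(x/2)\,\dd x.
\]
The integral is a Laplace transform in the variable $\cosh(x/2)$. Both it and $\calJ$ are injective, so $V_g[x,B]$ is determined.
\end{proof}

\section{Explicit examples}\label{sec:examples}

We evaluate \eqref{eq:reduced} on three surfaces. Between them they involve each of $R_1,\dots,R_4$, and so they also check the constants.

\begin{example}[the $(1,1)$-annulus]
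Let $g=0$, $B=(\cro{0})$ and $s=0$, with any $\kappa\geqslant1$. Here $G(0|x)=\kappa(2p)^{-\kappa}$. After an integration by parts, the left-hand side of \eqref{eq:reduced} is
\[
\int_0^\infty\bigl(2\cosh(x/2)\bigr)^{-2\kappa}\dd x=\frac{\Gamma(\kappa)^2}{2\,\Gamma(2\kappa)}.
\]
Only $R_2$ is present on the right, and Dirichlet's integral gives the same value:
\[
R_2=\kappa\iint\frac{(s's'')^{\kappa-1}\,\dd s'\,\dd s''}{(1+s'+s'')^{2\kappa+1}}=\frac{\kappa\,\Gamma(\kappa)^2}{\Gamma(2\kappa+1)}.
\]
\end{example}

In the remaining examples $\kappa=1$. Then $\tanh(x/2)\,G=-\partial_x(1/r)$, so the left-hand side of \eqref{eq:reduced} equals
\begin{equation}\label{eq:lhs1}
\int_0^\infty\frac{\partial_x\bigl(x\,V_g[x,B]\bigr)}{\sqrt{s+\cosh^2(x/2)}}\,\dd x.
\end{equation}

\begin{example}[the pair of pants]\label{ex:pants}
Let $g=0$ and $B=(b_1,b_2)$, and put
\[
\Psi(s',s'')=V_0[\cro{s,s',s''}]\,V_0[\cro{s'},b_1]\,V_0[\cro{s''},b_2].
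\]
Expand the $2$-crowns in $R_3$ by the disk recursion. By \eqref{eq:kernels}, the integrand of $R_1+R_3$ is then a divergence:
\begin{align*}
R_1+R_3&=2\iint\bigl(\partial_{s'}(s'\Psi)+\partial_{s''}(s''\Psi)\bigr)\,\dd s'\,\dd s''
=2\lim_{L\to\infty}L^2\int_0^1\Psi\bigl(Lt,L(1-t)\bigr)\,\dd t\\
&=\frac12\int_0^1\frac{\dd t}{\sqrt{t(1-t)\bigl(1+4st(1-t)\bigr)}}
=\frac12\int_0^\infty\frac{\dd x}{\sqrt{s+\cosh^2(x/2)}}.
\end{align*}
The last step uses $t=1/(1+e^x)$. Comparing with \eqref{eq:lhs1}, we recover $V_0[x,b_1,b_2]=\frac12$, as in Remark~\ref{rem:normalisation}.
\end{example}

\begin{example}[the one-holed torus]
Let $g=1$, $B=\varnothing$ and $s=0$. By the neck recursion, $R_1=\int_0^\infty x\,I(x)\,\dd x$, where polar coordinates give
\[
I(x)=\int_p^\infty\!\!\int_p^\infty\frac{\dd r'\,\dd r''}{(r'^2+r''^2-\cosh x)^2}=\frac{1}{\cosh x}\Bigl(\frac x2\coth\frac x2-\frac\pi4\Bigr).
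\]
Example~\ref{ex:pants} with $b_1=b_2=x$ and $s=0$ shows that the inner integral of $R_4$ is $\frac\pi4-I(x)$. Hence
\[
R_1+R_4=\int_0^\infty\Bigl(\frac{x^2}{2\cosh x}+\frac{\pi x}4(1-\tanh x)\Bigr)\dd x=\frac{\pi^3}{16}+\frac{\pi^3}{96}=\frac{7\pi^3}{96}.
\]
Substituting $V_1[x]=(x^2+4\pi^2)/96$ into \eqref{eq:lhs1} gives $(3\pi^3+4\pi^3)/96$, which agrees.
\end{example}

\begin{thebibliography}{PSSY22}

\bibitem[Che24]{Che24} L.~O.~Chekhov, \emph{Fool's crowns, trumpets, and Schwarzian}, arXiv:2411.03913.

\bibitem[GS24]{GS24} A.~B.~Goncharov and Z.~Sun, \emph{Exponential volumes of moduli spaces of hyperbolic surfaces}, Invent. Math.; arXiv:2411.01615.

\bibitem[GS26]{GS26} A.~B.~Goncharov and Z.~Sun, \emph{Mellin transformed exponential volumes and probabilistic moduli spaces}, arXiv:2610.26580.

\bibitem[Goo60]{Goo60} I.~J.~Good, \emph{Generalizations to several variables of Lagrange's expansion, with applications to stochastic processes}, Proc. Cambridge Philos. Soc. \textbf{56} (1960), 367--380.

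\bibitem[Hua14]{Hua14} Y.~Huang, \emph{Moduli spaces of surfaces}, Ph.D. thesis, University of Melbourne, 2014.

\bibitem[HT25]{HT25} Y.~Huang and I.~Telpukhovskiy, \emph{Moduli spaces of open strings have polylogarithmic Mirzakhani volumes}, arXiv:2509.09401.

\bibitem[HT26]{HT26} Y.~Huang and I.~Telpukhovskiy, \emph{Flippered hyperbolic surfaces and renormalized volumes of their moduli spaces I}, arXiv:2608.22544.

\bibitem[Mir07]{Mir07} M.~Mirzakhani, \emph{Simple geodesics and Weil--Petersson volumes of moduli spaces of bordered Riemann surfaces}, Invent. Math. \textbf{167} (2007), 179--222.

\bibitem[PSSY22]{PSSY22} G.~Penington, S.~H.~Shenker, D.~Stanford and Z.~Yang, \emph{Replica wormholes and the black hole interior}, J. High Energy Phys. \textbf{03} (2022), 205.

\bibitem[Pen12]{Pen12} R.~C.~Penner, \emph{Decorated Teichm\"uller theory}, European Mathematical Society, 2012.

\bibitem[RRV21]{RRV21} D.~Radchenko and F.~Rodriguez Villegas, \emph{Independence polynomials and hypergeometric series}, Bull. Lond. Math. Soc. \textbf{53} (2021); arXiv:1908.11231.

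\bibitem[Tit48]{Tit48} E.~C.~Titchmarsh, \emph{Introduction to the theory of Fourier integrals}, 2nd ed., Oxford University Press, 1948.

\bibitem[Wat44]{Wat44} G.~N.~Watson, \emph{A treatise on the theory of Bessel functions}, 2nd ed., Cambridge University Press, 1944.

\bibitem[Yan19]{Yan19} Z.~Yang, \emph{The quantum gravity dynamics of near extremal black holes}, J. High Energy Phys. \textbf{05} (2019), 205.

\end{thebibliography}
\end{document}
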